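\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ttt}{\mathfrak{t}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\des}{\operatorname{des}}

\begin{document}
\title[The coinvariant ring of $G(r,p,n)$ without intertwiners]{The Jack basis of the coinvariant ring of $G(r,p,n)$ without intertwiners.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Griffeth proved that the coinvariant ring of $G(r,p,n)$ has a basis of non-symmetric Jack polynomials, and that the colored descent classes cut it into pairwise non-isomorphic irreducible modules for the generalized graded affine Hecke algebra. We give a short proof that uses no intertwining operators. The basis comes from the fact that each weight space of the polynomial ring is free of rank one over the invariants. The contravariant form splits the coinvariant ring into irreducibles, and each summand is identified by the least monomial that projects non-trivially onto it.
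\end{abstract}

\maketitle

\section{Introduction.}

The purpose of this note is to simplify the proof of a theorem of Griffeth \cite[Theorem 5.2]{Gri1}, restated below as Theorem \ref{main theorem}. It says that the coinvariant ring of $W=G(r,p,n)$ is an irreducible module for the rational Cherednik algebra $\HH$ at $\kappa=0$, gives a basis of non-symmetric Jack polynomials, and decomposes the ring over the generalized graded affine Hecke algebra $\cH\subseteq\HH$. The leading terms of the basis are the descent monomials of Garsia and Stanton \cite{Gar,GaSt}, in the colored form due to Adin, Brenti and Roichman \cite{ABR} and Bagno and Biagioli \cite{BaBi}.

The only earlier proof we know is the one in \cite{Gri1}. It rests on intertwining operators $\sigma_i$, $\Phi$ and $\Psi$, whose relations are computed in \cite{Gri3} and whose action on Jack polynomials is computed in \cite{Gri2}. One determines where these operators vanish, checks that the unwanted Jack polynomials span a submodule, compares with the known dimension of the coinvariant ring, and joins any two members of a descent class by a chain of invertible intertwiners.

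We replace all of these steps by two observations. First, at $\kappa=0$ the Dunkl--Opdam operators are linear over the invariant ring, and each of their weight spaces has the Hilbert series of the invariant ring, up to a shift. So each weight space is free on its vector of lowest degree, and these vectors are the required basis. Second, the contravariant form makes the coinvariant ring a semisimple $\cH$-module. The least monomial with non-zero projection to an irreducible summand determines that summand, and its exponents, once sorted, record the descent class. From the literature we need only the PBW theorem, the formula for the Dunkl operators and the commutativity of the Dunkl--Opdam subalgebra, which already enter the definitions.

Several ingredients are known, and we reprove them so that the whole argument is on the page. Proposition \ref{irred prop} is \cite[Proposition 3.1]{Gri1}, with essentially the same proof; that argument and the contravariant form appear for $\kappa=1$ in Dunkl and Opdam \cite[Section 2]{DuOp}. Lemma \ref{triangular lemma} is the triangularity by which Jack polynomials are defined (\cite{Opd}, \cite[Theorem 5.1]{Gri2}). Lemma \ref{type lemma}(b) is the basic bijection of the theory of $P$-partitions \cite{Sta}, a variant of the ``complementary partition'' of \cite{ABR,BaBi}. Identifying a module by an extremal weight of multiplicity one is a familiar device of highest weight theory. For the symmetric group, Proposition \ref{free prop} is akin to the factorization of non-symmetric Macdonald polynomials at $q=1$, which Alexandersson and Sawhney \cite{AlSa} prove using intertwiner recursions.

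\section{Preliminaries and notation} \label{Prelims}

Fix positive integers $r,p,n$ with $p\mid r$, and put $\zeta=e^{2\pi i/r}$. Write $\zeta_i$ for the diagonal matrix whose $i$th entry is $\zeta$ and whose other diagonal entries are $1$. Then $W=G(r,p,n)=A\rtimes S_n$, where the diagonal subgroup $A$ is generated by the $\zeta_i^p$ and the $\zeta_i^{-1}\zeta_{i+1}$. The group $W$ is generated by its set $T$ of reflections. We list these, together with an equation $\alpha_s$ of the fixed hyperplane and a parameter $c_s$:
\begin{equation*}
\begin{array}{llll}
s=\zeta_i^l s_{ij}\zeta_i^{-l} & (i\neq j,\ 0\leq l<r), & \alpha_s=x_i-\zeta^l x_j, & c_s=c_0,\\[2pt]
s=\zeta_i^l & (0<l<r,\ p\mid l), & \alpha_s=x_i, & c_s=c_l.
\end{array}
\end{equation*}
Here $s_{ij}$ is a transposition and the $x_i$ are the coordinate functions on $\CC^n$, so that $\zeta_i x_i=\zeta^{-1}x_i$.

The parameters lie in a field $F\supseteq\CC$. The central element $\sum_{s\in T}c_s(1-t_s)$ of the group algebra $FW=\bigoplus_w Ft_w$ acts on an irreducible representation $V$ by the scalar $c_V=\sum_s c_s(1-\chi_V(s)/\dim V)$. We assume throughout that the parameters are \emph{generic}, in the sense that
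\begin{equation} \label{generic}
c_0\neq0 \quad\text{and}\quad c_V\neq0 \ \text{ for all non-trivial irreducible } V.
\end{equation}
For non-trivial $V$ the linear form $c_V$ is not identically zero, because its real part is positive when every $c_s$ is $1$. Thus \eqref{generic} holds when the parameters are indeterminates, as in \cite{Gri1}, and also for complex parameters outside finitely many hyperplanes.

Let $\kappa$ be either $0$ or a further indeterminate; in the second case we work over $F(\kappa)$. The \emph{rational Cherednik algebra} $\HH$ is generated by the group algebra, commuting elements $x_1,\dots,x_n$ and commuting elements $y_1,\dots,y_n$. In terms of matrix entries, its remaining relations are
\begin{gather}
t_wy_i=\sum_j w_{ji}\,y_jt_w,\qquad x_it_w=\sum_j w_{ij}\,t_wx_j, \label{rel1}\\
y_ix_j-x_jy_i=\kappa\delta_{ij}-\sum_{s\in T}c_s\,(1-s^{-1})_{ji}\,t_s. \label{rel2}
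\end{gather}
The PBW theorem states that the products $x^\mu t_wy^\nu$, for $\mu,\nu\in\ZZ_{\geq0}^n$ and $w\in W$, form a basis of $\HH$. The polynomial ring $S$ in $x_1,\dots,x_n$ is an $\HH$-module, on which $x_i$ and $t_w$ act in the natural way and $y_i$ acts by the Dunkl operator
\begin{equation} \label{Dunkl}
y_i.f=\kappa\frac{\partial f}{\partial x_i}-\sum_{s\in T}c_s\frac{\partial\alpha_s}{\partial x_i}\,\frac{f-sf}{\alpha_s}.
\end{equation}
For both facts see \cite{EtGi} or \cite[Section 2]{Gri3}. The quotient of $S$ by its largest proper graded submodule is denoted $L(\one)$.

The elements
\begin{equation} \label{z def}
z_i=y_ix_i+c_0\sum_{j<i}\sum_{l=0}^{r-1}t_{\zeta_i^ls_{ij}\zeta_i^{-l}}\qquad(1\leq i\leq n)
\end{equation}
commute with one another and with $A$ (\cite[Section 3]{DuOp}, \cite[Section 4]{Gri3}). Together with $A$ they generate the \emph{Dunkl--Opdam subalgebra} $\ttt$. Together with $W$ they generate the \emph{generalized graded affine Hecke algebra} $\cH$, introduced in another form in \cite{RaSh}. A \emph{weight} is a character of $\ttt$, and a \emph{weight space} is a simultaneous generalized eigenspace.

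A \emph{partition} will mean a weakly decreasing element of $\ZZ_{\geq0}^n$. Given $\mu\in\ZZ_{\geq0}^n$, list the indices $i$ by decreasing value of $\mu_i$, putting smaller indices first in case of a tie. Call this list $w_\mu(1),\dots,w_\mu(n)$, and put $\mu^+=(\mu_{w_\mu(1)},\dots,\mu_{w_\mu(n)})$ and $|\mu|=\sum_i\mu_i$.

\section{The coinvariant ring and its contravariant form}

In this section $\kappa=0$. By \eqref{Dunkl}, the action of $\HH$ on $S$ then commutes with multiplication by $S^W$. So the \emph{coinvariant ring} $L=S/S^W_+S$ is an $\HH$-module, where $S^W_+$ denotes the invariants without constant term.

\begin{proposition} \label{irred prop}
The $\HH$-module $L$ is irreducible. Hence $L=L(\one)$.
\end{proposition}
\begin{proof}
The $y_i$ lower degrees, so a non-zero submodule contains some $f\neq0$ killed by all of them. By \eqref{Dunkl},
\begin{equation*}
0=\sum_i x_iy_i.f=-\sum_{s\in T}c_s(1-t_s).f,
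\end{equation*}
so $f$ is $W$-invariant by \eqref{generic}. Averaging a representative over $W$ shows that the invariants of $L$ are the constants. Thus the submodule contains $1$, which generates $L$.
\end{proof}

Transposition of matrices preserves $W$, $T$ and the function $s\mapsto c_s$. The order-reversing linear substitution
\begin{equation*}
x_i^*=y_i,\qquad y_i^*=x_i,\qquad t_w^*=t_{w^{\mathsf T}}
\end{equation*}
exchanges the two families of relations in \eqref{rel1}, and exchanges $i$ and $j$ in \eqref{rel2}. It therefore defines an anti-involution of $\HH$. This fixes each $z_i$ and each element of $A$, so it fixes $\ttt$ pointwise and preserves $\cH$.

\begin{lemma} \label{form lemma}
There is a non-degenerate symmetric bilinear form on $L$ with $\la h.f,g\ra=\la f,h^*.g\ra$ for all $h\in\HH$ and $f,g\in L$.
\end{lemma}
\begin{proof}
Let $\epsilon(h)$ be the constant term of $h.1\in L$. Since $\epsilon(x^\mu t_wy^\nu)$ is $1$ for $\mu=\nu=0$ and $0$ otherwise, we have $\epsilon(h^*)=\epsilon(h)$. For $a,b\in\HH$ put
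\begin{equation*}
\la a.1,b.1\ra=\epsilon(a^*b)=\epsilon(b^*a).
\end{equation*}
The middle expression depends on $b$ only through $b.1$, and the last depends on $a$ only through $a.1$. So this is a well-defined symmetric form satisfying the stated identity. Its radical is a submodule not containing $1$, and is zero by Proposition \ref{irred prop}.
\end{proof}

\section{Non-symmetric Jack polynomials}

Order $\ZZ_{\geq0}^n$, and with it the monomials, by comparing the triples $(|\mu|,\mu^+,\mu)$ lexicographically. This is a total order in which every element has finitely many predecessors. The largest rearrangement of $\mu$ is $\mu^+$, and $\mu\leq\nu$ implies $\mu^+\leq\nu^+$. For $j\in\ZZ$ put
\begin{equation*}
\beta_j=\sum_{0<l<r,\ p\mid l}c_l(1-\zeta^{-lj}),
\end{equation*}
a scalar that depends only on $j$ modulo $r/p$.

\begin{lemma} \label{triangular lemma}
For $\mu\in\ZZ_{\geq0}^n$ and $1\leq i\leq n$,
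\begin{equation} \label{eig}
z_i.x^\mu=\Bigl(\kappa(\mu_i+1)-\beta_{\mu_i+1}-rc_0\bigl(n-w_\mu^{-1}(i)\bigr)\Bigr)x^\mu+\text{lower terms}.
\end{equation}
\end{lemma}
\begin{proof}
Apply \eqref{z def} and \eqref{Dunkl}. The derivative and the diagonal reflections contribute $(\kappa(\mu_i+1)-\beta_{\mu_i+1})x^\mu$. Fix $j\neq i$, put $a=\mu_i$ and $b=\mu_j$, and let $m_e$ be the result of replacing $x_i^ax_j^b$ by $x_i^ex_j^{a+b-e}$ in $x^\mu$. The reflection $s=\zeta_i^ls_{ij}\zeta_i^{-l}$ exchanges $x_i$ and $\zeta^lx_j$. Hence $sx^\mu=\zeta^{l(a-b)}m_b$ and
\begin{equation*}
\frac{x_ix^\mu-s(x_ix^\mu)}{x_i-\zeta^lx_j}=\sum_{b\leq e\leq a}\zeta^{l(a-e)}m_e-\sum_{a<e<b}\zeta^{l(a-e)}m_e.
\end{equation*}
Summing over $l$, we find that $j$ contributes $rc_0$ times
\begin{equation*}
\sum_{a<e<b}m_e-\sum_{b\leq e\leq a}m_e\quad\text{if }j>i,\qquad
\sum_{a<e\leq b}m_e-\sum_{b<e\leq a}m_e\quad\text{if }j<i,
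\end{equation*}
where now only those $e\equiv a \pmod r$ are kept. If $e$ is strictly between $a$ and $b$, then $m_e$ has a smaller partition than $x^\mu$. If $b\neq a$, then $m_b$ occurs only when it moves the larger of the two exponents to the right, so it is also a lower term. Finally $m_a=x^\mu$ occurs, with coefficient $-1$, when $b<a$ or when $b=a$ and $j>i$. These $j$ are the $n-w_\mu^{-1}(i)$ indices that follow $i$ in the list $w_\mu$.
\end{proof}

Since $A$ acts diagonally on monomials, all of $\ttt$ is triangular; it also preserves degrees. Let $\wt_\mu$ be the weight given by the diagonal entry at $x^\mu$. By triangularity, an eigenvector with largest monomial $x^\mu$ has weight $\wt_\mu$. Moreover, if $U$ is a $\ttt$-stable span of finitely many monomials, its weight spaces $U_\alpha$ satisfy
\begin{equation} \label{count}
\dim U_\alpha=\#\{\mu \mid x^\mu\in U,\ \wt_\mu=\alpha\}.
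\end{equation}

When $\kappa$ is an indeterminate, the coefficients of $\kappa$ in \eqref{eig} show that the $\wt_\mu$ are distinct. There is then a unique eigenvector
\begin{equation*}
f_\mu=x^\mu+\text{lower terms},
\end{equation*}
and it is homogeneous. This is the \emph{non-symmetric Jack polynomial} of \cite{DuOp,Gri1}. A partial order is used in \cite{Gri1}, but this makes no difference: $f_\mu$ is determined by its weight and its coefficient of $x^\mu$.

\section{The coinvariant ring of $G(r,p,n)$.}

From now on $\kappa=0$, except in the definition of $f_\mu$.

Following \cite{BaBi,Gri1}, let $G(r,1,n)_p$ be the set of colored permutations
\begin{equation*}
v=[\zeta^{k_1}w(1),\dots,\zeta^{k_n}w(n)]\quad\text{with}\quad w\in S_n,\quad 0\leq k_i<r,\quad k_n<r/p.
\end{equation*}
We abbreviate this to $v=(w,k)$. An index $i<n$ is a \emph{descent} of $v$ if $k_i<k_{i+1}$, or if $k_i=k_{i+1}$ and $w(i)>w(i+1)$. The \emph{colored descent class} $\des(v)$ consists of the set of descents together with $k$, and $D_p$ is the set of classes that occur. Encode $d=\des(v)$ by the sequence $\gamma_d$ with entries
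\begin{equation*}
(\gamma_d)_i=r\cdot\#\{j\geq i\mid j\text{ is a descent of }v\}+k_i.
\end{equation*}
Division by $r$ with remainder recovers $d$ from $\gamma_d$. The \emph{Steinberg weight} $\lambda_v\in\ZZ_{\geq0}^n$ has the entry $(\gamma_d)_i$ in position $w(i)$.

The exponents of the $A$-invariant Laurent monomials form the $S_n$-stable lattice
\begin{equation*}
\Lambda=\{\nu\in\ZZ^n\mid \nu_1\equiv\dots\equiv\nu_n \ (\mathrm{mod}\ r),\quad \nu_n\equiv0\ (\mathrm{mod}\ r/p)\}.
\end{equation*}
So the monomial symmetric polynomials indexed by the partitions in $\Lambda$ are a basis of $S^W$. Each coset of $\Lambda$ in $\ZZ^n$ contains exactly one of the color vectors $k$ allowed above, as one sees by solving for $k_n,k_{n-1},\dots,k_1$ in turn. Define the \emph{type} of $\mu\in\ZZ_{\geq0}^n$ to be the element $(w_\mu,k)$ of $G(r,1,n)_p$ with $\mu^+-k\in\Lambda$.

\begin{lemma} \label{type lemma}
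\begin{enumerate}
\item[(a)] We have $\wt_\mu=\wt_\nu$ if and only if $\mu$ and $\nu$ have the same type.
\item[(b)] For $v\in G(r,1,n)_p$, the map $\mu\mapsto\mu^+-\gamma_{\des(v)}$ is a bijection from the exponents of type $v$ to the partitions in $\Lambda$, and it sends $\lambda_v$ to $0$. In particular, $\lambda_v$ is the unique exponent of least degree among those of type $v$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The two weights agree on $A$ exactly when $\mu-\nu\in\Lambda$. In that case $\beta_{\mu_i+1}=\beta_{\nu_i+1}$ for all $i$. As $c_0\neq0$, formula \eqref{eig} shows that they then agree on all the $z_i$ exactly when $w_\mu=w_\nu$. And when $w_\mu=w_\nu$, the conditions $\mu-\nu\in\Lambda$ and $\mu^+-\nu^+\in\Lambda$ are equivalent.

(b) Write $v=(w,k)$, $\gamma=\gamma_{\des(v)}$ and $a_i=\mu_{w(i)}$. A vector $\mu\in\ZZ^n$ is an exponent of type $v$ exactly when
\begin{itemize}
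\item $a_n$ is non-negative and congruent to $k_n$ modulo $r/p$, and
\item each $a_i-a_{i+1}$ is non-negative, is positive if $w(i)>w(i+1)$, and is congruent to $k_i-k_{i+1}$ modulo $r$.
\end{itemize}
The least value allowed for $a_n$ is $k_n=\gamma_n$. The least value allowed for $a_i-a_{i+1}$ is $k_i-k_{i+1}+r$ at a descent and $k_i-k_{i+1}$ elsewhere, which in both cases is $\gamma_i-\gamma_{i+1}$. So the conditions say that $a-\gamma$ is a partition in $\Lambda$, and when they hold $a=\mu^+$.
\end{proof}

Thus $S=\bigoplus_v S_v$, where $v$ runs over $G(r,1,n)_p$ and $S_v$ is the weight space for $\wt_{\lambda_v}$. Each $S_v$ is a graded subspace.

\begin{proposition} \label{free prop}
The polynomial $f_{\lambda_v}$ has no pole at $\kappa=0$. Its value there, again written $f_{\lambda_v}$, satisfies $S_v=S^Wf_{\lambda_v}$.
\end{proposition}
\begin{proof}
If there is a pole, multiply by the least power of $\kappa$ that clears it and set $\kappa=0$. The result is a non-zero eigenvector in $S_v$ of degree $|\lambda_v|$ that does not involve $x^{\lambda_v}$. Its largest monomial gives a second exponent of type $v$ and degree $|\lambda_v|$, contrary to Lemma \ref{type lemma}(b).

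Since $\ttt$ commutes with $S^W$, we have $S^Wf_{\lambda_v}\subseteq S_v$. By \eqref{count} and Lemma \ref{type lemma}, the dimension of $S_v$ in degree $|\lambda_v|+e$ is the number of partitions of $e$ in $\Lambda$. This is the dimension of $S^W$ in degree $e$. As $S$ is a domain, the inclusion is an equality.
\end{proof}

\begin{theorem}[Griffeth] \label{main theorem}
Let $\kappa=0$ and let the parameters $c_s$ be generic. The coinvariant ring of $G(r,p,n)$ equals $L(\one)$, and the images of the $f_{\lambda_v}$ for $v\in G(r,1,n)_p$ form a basis of it. Moreover
\begin{equation*}
L(\one)=\bigoplus_{d\in D_p}\operatorname{span}\{f_{\lambda_v}\mid v\in G(r,1,n)_p,\ \des(v)=d\},
\end{equation*}
and the summands are pairwise non-isomorphic irreducible $\cH$-modules.
\end{theorem}
\begin{proof}
Proposition \ref{irred prop} gives $L=L(\one)$. Proposition \ref{free prop} gives $S=\bigoplus_vS^Wf_{\lambda_v}$, hence $S^W_+S=\bigoplus_vS^W_+f_{\lambda_v}$, and so the $f_{\lambda_v}$ form a basis of $L$.

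These basis vectors have distinct weights. Therefore every $\cH$-submodule of $L$ is spanned by some of them. Since $*$ fixes $\ttt$, they are also pairwise orthogonal for the form of Lemma \ref{form lemma}, and by non-degeneracy none is isotropic. The orthogonal complement of an $\cH$-submodule is thus the span of the remaining basis vectors, and it is an $\cH$-submodule because $\cH^*=\cH$. So $L$ is a direct sum of irreducible $\cH$-modules, which partition the basis. No two of them share a weight, so no two are isomorphic.

It remains to identify the summands. Let $N$ be one of them, let $\pi\colon S\to L\to N$ be the $\cH$-linear projection, and let $\mu$ be the least exponent with $\pi(x^\mu)\neq0$. By triangularity $\pi(x^\mu)$ is an eigenvector of weight $\wt_\mu$, so $\mu$ determines $N$. Since $\ker\pi$ is $S_n$-stable, $\mu$ is the least of its rearrangements. Hence \emph{different summands have different partitions $\mu^+$}.

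Now let $f_{\lambda_v}$ be a basis vector in $N$. Since $\pi(f_{\lambda_v})\neq0$, we have $\mu\leq\lambda_v$. The space $U=\operatorname{span}\{x^\nu\mid\nu^+\leq\mu^+\}$ is stable under $W$ and $\ttt$ and contains $x^\mu$, so $\pi(U)=N$ by irreducibility. Thus the weight of $f_{\lambda_v}$ occurs in $U$, and by \eqref{count} some $\nu$ with $\nu^+\leq\mu^+$ has type $v$. Lemma \ref{type lemma}(b) gives $\lambda_v\leq\nu$, and therefore
\begin{equation*}
\mu^+\leq\lambda_v^+\leq\nu^+\leq\mu^+.
\end{equation*}
So $\gamma_{\des(v)}=\lambda_v^+=\mu^+$ for every basis vector $f_{\lambda_v}$ in $N$. Consequently $f_{\lambda_v}$ and $f_{\lambda_{v'}}$ lie in the same summand if and only if $\gamma_{\des(v)}=\gamma_{\des(v')}$, that is, if and only if $\des(v)=\des(v')$.
\end{proof}

The intertwiners of \cite{Gri1,Gri2} also yield explicit matrices for the action of $\HH$ in the Jack basis. Those formulas are not part of the theorem, and the argument above does not produce them.

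\end{document}
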